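\documentclass[aps,prd,a4paper,10pt,nofootinbib,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\begin{document}

\title{Testing general relativity at all post-Newtonian orders with a multiband
gravitational-wave observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiband observations of about 200 binary black holes have been forecast to bound
eight post-Newtonian (PN) coefficients together, the weakest to about 20\%, if all
higher orders and the merger obey general relativity (GR). Here infinitely many
coefficients may deviate. We prove that a power series with $s$ sign changes beyond
1.5PN is constrained exactly as well as one with $s+1$ terms, for any noise curve. We
then construct a merger-independent statistic for one equal-mass binary near the LISA
threshold. When the deviations from 2PN onwards share a sign, it bounds all of them
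at once, including logarithms, with errors of 1--8\% on the five coefficients through
3.5PN. When the deviation is only required to grow at least as fast as a 2.5PN term,
it is bounded pointwise by 1.2\% of that term in GR, including in the gap between the
bands. Some such restriction is unavoidable in a test of all orders.
\end{abstract}

\maketitle

\paragraph*{Introduction:}
The inspiral of a binary black hole lets us compare general relativity (GR) with data
order by order in the post-Newtonian (PN) expansion~\cite{Bliving}. Parametrized
tests~\cite{AIQS,YP,Li} do this by rescaling the coefficients of the Fourier phase,
$\phi_a\to\phi_a(1+\delta\hat\phi_a)$. There are eight such parameters through 3.5PN,
with $a=0,2,3,4,5l,6,6l,7$, where $l$ marks a logarithmic term.

We write the signal as $\tilde h(f)=\mathcal A(f)e^{i\Phi(f)}$ and work with the
second derivative of the phase, which does not contain the time and phase of
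coalescence, $t_c$ and $\phi_c$. For a quasi-circular binary in the stationary phase
approximation,
\begin{equation}
\Phi''(f)=2\pi\frac{dt}{df}=\frac{5}{48\,\eta f^2v^5}\,\big[\tau(v)+x(v)\big].
\label{eq:phase}
\end{equation}
Here $v=(\pi mf)^{1/3}$, $m$ is the redshifted total mass and $\eta$ is the symmetric
mass ratio. The GR prediction is
$\tau=1+\tau_2v^2+\dots+(\tau_6+\tau_{6l}\ln v)v^6+\tau_7v^7+\dots$, and $x(v)$ is the
deviation from it. A negative $x$ speeds up the inspiral. If the deviation has a PN
expansion, we write
\begin{equation}
x(v)=\sum_{k,j}x_{kj}\,v^kL^j,\qquad L=\ln(1/v),\qquad x_k\equiv x_{k0},
\label{eq:series}
\end{equation}
and assume absolute convergence over the frequencies used. The usual parameters are
$\delta\hat\phi_k=x_k/\tau_k$ for $k=0,2,3,4,7$, together with
\begin{gather}
\delta\hat\phi_{5l}=x_5/\tau_5,\qquad \delta\hat\phi_{6l}=-x_{61}/\tau_{6l},\nonumber\\
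\delta\hat\phi_6=-(20x_6+10x_{61})/\phi_6 .
\label{eq:map}
\end{gather}

\paragraph*{Status of multiparameter tests:}
Varying all eight parameters in a single frequency band gives uninformative
bounds~\cite{AIQS,TOG}. Gupta \emph{et al.}~\cite{Gupta} showed that joint
observations with LISA and Cosmic Explorer (CE) reduce the degeneracy. Combining about
200 stellar-mass binaries, they forecast errors of about 0.1\% on the first two
parameters, below 1\% on the third, and up to about 20\% on the rest. Datta
\emph{et al.}~\cite{Datta} treated intermediate-mass binaries. Later work has mostly
bounded principal components in place of the coefficients~\cite{Saleem,DattaPCA,LVK},
most recently in all eight dimensions with real data~\cite{Kumar}. Seymour
\emph{et al.}~\cite{Seymour} explained the large overlaps between PN orders
geometrically, and 4PN and 4.5PN deviations have also been examined~\cite{Liang}.

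The motivation given in Ref.~\cite{Gupta} is that a modified theory changes every
order above some leading one. An eight-parameter test meets this need only in part,
since it sets the deviations beyond 3.5PN to zero and keeps the merger of GR. The
closest work on the remaining orders is by Perkins and Yunes~\cite{PY}. They added
finitely many higher terms, with a prior that makes each smaller than the last, and
found in Bayesian simulations that the bound on the leading term survives. That is an
average over a prior, and need not hold for each theory.

In this \emph{Letter} we derive bounds that hold for every member of an
infinite-dimensional class of deviations. The class has to be restricted. On a band
that excludes $v=0$, the Weierstrass theorem lets $v^{k+1}$ times a polynomial
approximate $v^k$ arbitrarily well, so no $x_k$ can be bounded when all higher orders
are free. We show that a restriction on signs or on shape is enough, with no prior on
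magnitudes. Our tools are Laguerre's form of Descartes' rule of signs~\cite{PS} and
the sign-change arguments of Karlin and Novikoff~\cite{KN}. All numbers are evaluated
from closed formulae given in the Supplement.

\paragraph*{The cost of infinitely many parameters:}
As in a Fisher analysis~\cite{CF}, we linearize about the GR signal and assume
stationary Gaussian noise with spectral density $S_h$. Let $w=4f|\tilde h|^2/S_h$ be
the squared signal-to-noise ratio (SNR) per unit $\ln f$, summed over detectors. For a
real filter $u(f)$, the noise-weighted product of the residual data with
$iu\tilde h/w$ is a Gaussian statistic $\hat S$ with mean and variance
\begin{equation}
S[x]=\int u\,\delta\Phi\,d\ln f,\qquad \sigma_S^2=\int\frac{u^2}{w}\,d\ln f .
\label{eq:stat}
\end{equation}
Here $\delta\Phi$ is the phase change caused by $x$. Changes of amplitude drop out at
this order. We use only filters that annihilate $1$ and $f$, and call $R(k)=S[v^k]$
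the \emph{response} to order $k$.

First take the GR coefficients as known, and leave $t_c$, $\phi_c$, $x_0$, $x_2$ and
$x_3$ free. Let $\rho(x)$ be the SNR of the deviation that remains after these five
parameters are fitted. For a finite set $E$ of orders $\ge4$ containing $k$, let
$\sigma_k(E)$ be the Fisher error on $x_k$ when the orders in $E$ are fitted as well.

\emph{Result 1.} Let $x=x_0+x_2v^2+x_3v^3+\sum_{k\ge4}x_kv^k$, and suppose that the
sequence $x_4,x_5,\dots$ changes sign at most $s$ times, ignoring zeros. Then for any
noise curve, any finite number of bands and every $k\ge4$,
\begin{equation}
|x_k|\le\rho(x)\,\max_E\sigma_k(E),
\label{eq:ladder}
\end{equation}
where $E$ ranges over the runs of $s+1$ consecutive orders $\ge4$ that contain $k$.
Equality is attained within the class.

The price of a multiparameter test is therefore set by the number of sign changes,
however many coefficients deviate. The eight-parameter test has five terms beyond
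1.5PN. Fits of that size already control every power series with four sign changes,
and each sign change fewer removes a parameter from the fit. For each pattern of signs
the proof supplies a linear statistic, and hence a confidence limit. If the masses and
spins that fix the GR coefficients are taken from the merger, their errors add to the
variance of that statistic. We next remove this dependence on the merger, and include
logarithms.

\paragraph*{A multiband statistic without the merger:}
Consider a nonspinning, equal-mass binary with $m=40M_\odot$ at 200\,Mpc. Its LISA SNR
over the last five years is about 4, the threshold of Ref.~\cite{Gupta}. We choose six
windows $[v_i,qv_i]$ with $q=1.15$ and
\begin{equation}
v_i=v_L,\ qv_L,\ v_C,\ qv_C,\ q^2v_C,\ q^3v_C ,
\end{equation}
where $v_L=0.024$ and $v_C=0.18$. The first two cover 22--52\,mHz and the others cover
9.4--50\,Hz. Nothing above $v=0.315$ is used.

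Let $\overline{\delta\Phi}_i$ be the average of $\delta\Phi$ over $\ln f$ in window
$i$, and set $S=\sum_ic_i\overline{\delta\Phi}_i$. We require $S$ to vanish for changes
of $t_c$, $\phi_c$, the chirp mass, $\eta$ and the symmetric aligned spin, using the
full 3.5PN phase for each. The antisymmetric spin does not enter at linear order for
this binary. These five conditions give
\begin{multline}
c_i=\big(-3.231\times10^{-4},\ 6.656\times10^{-4},\\
-1.29993,\ 3.67453,\ -3.37495,\ 1\big).
\label{eq:weights}
\end{multline}
The LISA weights are small because the 0PN and 1PN phases that they remove are very
large in that band.

We take phase errors of 1\,rad in each LISA window and $10^{-3}$\,rad in each CE
window. The Supplement shows that both are conservative. Then
\begin{equation}
\sigma_S=5.3\times10^{-3},
\end{equation}
and LISA contributes only 2\% of the variance. The data give
$|S[x]|\le|\hat S|+z\sigma_S$ with the usual Gaussian confidence for $z$ standard
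deviations. We quote $1\sigma$ bounds, obtained by putting $|S[x]|=\sigma_S$.

\paragraph*{Results and Discussions:}
The first property of this statistic needs no series expansion.

\emph{Result 2.} Suppose that $x(v)/v^5$ keeps one sign and does not decrease in
magnitude for $0<v\le0.315$. Then
\begin{equation}
|x(v)|\le77\,|S[x]|\,v^5\qquad\text{for all }v\le0.27 .
\label{eq:pointwise}
\end{equation}

The $1\sigma$ bound is $|x|\le0.41v^5$, which is 1.2\% of the 2.5PN term of GR. It
equals $6\times10^{-4}$ at $v=0.27$, and $4\times10^{-6}$ at $v=0.1$, where the signal
is at 1.6\,Hz and neither detector sees it. The hypothesis is that
$d\ln|x|/d\ln v\ge5$. It allows PN corrections of either sign as long as they do not
pull this slope below 5. It also allows effects with no PN expansion, such as a
radiation channel that opens in the gap.

The second property bounds the individual coefficients. Write $R_{kj}=S[v^kL^j]$.

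\emph{Result 3.} The response is positive for $k=4$, $j=0$, and for all $k\ge5$ with
$0\le j\le k-5$. Suppose that $x$ consists of these terms and that their coefficients
share one sign. Terms at 0PN, 1PN and 1.5PN may be added if $x_0$, $-x_2$ and $-x_3$
have that sign too. Then
\begin{equation}
\sum_{k,j}|R_{kj}|\,|x_{kj}|=|S[x]| ,
\label{eq:sum}
\end{equation}
so the bounds $|x_{kj}|\le|S[x]|/|R_{kj}|$ all hold together, at one confidence level.

\begin{table}[b]
\caption{Simultaneous $1\sigma$ bounds from one binary under the sign condition of
Result 3. The list continues to all orders. The last column is the forecast of
Ref.~\cite{Gupta} for about 200 binaries, with arbitrary signs and with GR assumed
beyond 3.5PN and in the merger.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Order & $R_{kj}$ & $|x_{kj}|$ & $|\delta\hat\phi_a|$ & Ref.~\cite{Gupta}\\
\hline
0PN     & $0.105$             & 0.050 & 5.0\%  & $\sim0.1\%$\\
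1PN     & $-0.303$            & 0.018 & 0.60\% & $\sim0.1\%$\\
1.5PN   & $-0.0871$           & 0.061 & 0.48\% & $<1\%$\\
2PN     & $0.0136$            & 0.39  & 8.4\%  & $\lesssim20\%$\\
2.5PN   & $0.0139$            & 0.38  & 1.1\%  & $\lesssim20\%$\\
3PN     & $6.03\times10^{-3}$ & 0.88  & 1.6\%  & $\lesssim20\%$\\
3PN log & $5.88\times10^{-3}$ & 0.90  & 5.5\%  & $\lesssim20\%$\\
3.5PN   & $2.11\times10^{-3}$ & 2.5   & 4.4\%  & $\lesssim20\%$\\
4PN     & $6.70\times10^{-4}$ & 7.9   &        & set to zero\\
4.5PN   & $2.02\times10^{-4}$ & 26    &        & set to zero\\
5PN     & $5.89\times10^{-5}$ & 90    &        & set to zero
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:bounds} lists the bounds. One binary holds all eight parameters to
8.4\% or better while every higher order is also free to deviate. For $N$ such
binaries with a common deviation the bounds fall as $N^{-1/2}$, so $N=200$ would bring
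all eight to 0.6\% or better. This is a scaling for identical sources and not a
population forecast. Even then, our 0PN bound would remain weaker than that of
Ref.~\cite{Gupta}, which uses the merger.

The sign condition covers any sum of power-law effects, from 2PN onwards, that all
speed up the inspiral. It can be relaxed. If the terms of the wrong sign contribute at
most a fraction $\kappa<1$ of what the others contribute to the sum in
Eq.~(\ref{eq:sum}), the bounds weaken by at most $1/(1-\kappa)$.

Three limitations should be noted. First, the improvement over Ref.~\cite{Gupta} is
conditional. We free infinitely many orders and the merger, but restrict signs or
shape, and we do not improve the errors on eight parameters of arbitrary sign. Second,
Result 1 is general, but Results 2 and 3 are established for the binary above. Other
sources, or a more complete GR waveform, require new weights and a repeat of the checks
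in the Supplement. Unequal masses also bring in the antisymmetric spin $\chi_a$. To
first order in $\delta=(m_1-m_2)/m$ it adds $0.24\,\delta\chi_a$ to $S$, which equals
the noise at $|\delta\chi_a|\simeq0.02$. Third, like Ref.~\cite{Gupta}, we assume
circular orbits, an accurate GR waveform, and the linear regime for a weak LISA signal.

\paragraph*{Conclusions:}
A test of GR can keep useful precision when infinitely many PN coefficients deviate.
The number of sign changes determines exactly how large a fit is needed. For deviations
that have one sign, or that grow steadily enough with velocity, a single event seen by
LISA and CE gives percent-level bounds without a model of the merger or a truncation of
the series. Such bounds apply to a modified theory once its signs or its growth are
known, even if its higher-order coefficients have not been computed.

\appendix*
\section{Supplemental Materials}

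This Supplement proves Result 1, derives the weights and responses, proves Results 2
and 3, and checks the assumed noise.

\paragraph*{A rule of signs for linear statistics:}
Let $u$ be a nonzero filter of bounded support that annihilates $1$ and $f$.
Integrating Eq.~(\ref{eq:phase}) twice gives
\begin{align}
S[x]&=\frac{5}{16\eta}\int G\,\frac{x}{v^5}\,d\ln v,\label{eq:kernel}\\
G&=\int u(f')\Big(\frac{f'}{f}-1\Big)_+d\ln f'\nonumber\\
 &=\int u(f')\Big(1-\frac{f'}{f}\Big)_+d\ln f' ,\label{eq:G}
\end{align}
where $y_+=\max(y,0)$. The two forms agree because $u$ annihilates $1$ and $f$. They
show that $fG$ and its derivative vanish below and above the support of $u$. Since
$(fG)''=u/f$, Rolle's theorem applied twice shows that $G$ has at least two sign
changes fewer than $u$.

Laguerre's rule~\cite{PS} states that the number of real zeros of
$k\mapsto\int g(v)v^k\,d\ln v$, counted with multiplicity, is at most the number of
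sign changes of $g$. Hence, if $u$ has at most $n+2$ sign changes, $R(k)$ has at most
$n$ real zeros.

\paragraph*{Proof of Result 1:}
The least-squares estimator of $x_k$ for the set $E$ has $u=w\psi$, where $\psi$ is a
combination of the $5+|E|$ fitted phase functions. These are powers of $v$, including
$1$ and $v^3$, together with $\ln v$ if $5\in E$ and $v^3\ln v$ if $8\in E$. They span
the solutions of a linear differential equation in $\ln v$ with constant coefficients
and real characteristic roots. So $\psi$ has at most $4+|E|$ zeros. As $w\ge0$, the
response has at most $2+|E|$ zeros.

The estimator is unbiased, so $R(k)=1$ and $R$ vanishes at $0,2,3$ and at the other
members of $E$. These are $2+|E|$ zeros, so they are simple and there are no others.
For $l\ge4$ it follows that
\begin{equation}
\operatorname{sgn}R(l)=\operatorname{sgn}\prod_{\mu\in E,\ \mu\ne k}\frac{l-\mu}{k-\mu}.
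\label{eq:sign}
\end{equation}

Let $x_k\ne0$. Divide the nonzero terms of order $\ge4$ into maximal blocks of constant
sign. Let $E$ consist of $k$ and, from each block not containing $k$, the order nearest
to $k$. Then $|E|\le s+1$. Suppose that $l\notin E$ lies in a block separated from $k$
by $i$ sign changes. Exactly $i$ members of $E$ lie strictly between $k$ and $l$, so by
Eq.~(\ref{eq:sign}) the product $x_lR(l)$ has the sign of $x_k$. Therefore
\begin{equation}
|x_k|\le\Big|\sum_lx_lR(l)\Big|=|S[x]|\le\sigma_k(E)\,\rho(x).
\end{equation}
The last step is the Cauchy--Schwarz inequality, applied after subtracting the five
free terms, which $u$ annihilates.

We next show that consecutive orders are the worst case, as in Smith's comparison
theorem for Descartes systems~\cite{Smith}. Suppose that an integer $\gamma\notin E$
lies between $k$ and some $\mu\in E$, and let $A=E\setminus\{\mu\}$. By
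Eq.~(\ref{eq:sign}), the estimators of $x_k$ for $A$ and for $A\cup\{\gamma\}$ have
responses of opposite sign at $\mu$. A convex combination of them has zero response at
$\mu$ and is thus unbiased for $E$. Adding a parameter never lowers an error, so the
standard deviation of this combination is at most $\sigma_k(A\cup\{\gamma\})$. The
Gauss--Markov theorem then gives $\sigma_k(E)\le\sigma_k(A\cup\{\gamma\})$. Repeating
the step turns $E$ into a run, and extending the run to $s+1$ orders proves
Eq.~(\ref{eq:ladder}).

Finally, take the maximizing run, and let $\Gamma$ be its Fisher matrix after
marginalizing over the five free parameters. The deviation $x_l=(\Gamma^{-1})_{lk}$ has
at most $s$ sign changes. It has $x_k=\sigma_k^2$ and $\rho=\sigma_k$, so equality
holds.

\paragraph*{Weights and responses:}
At $\eta=1/4$ and zero spin, the 3.5PN phase~\cite{Bliving,Khan} has $\phi_6=-1104.1$
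and
\begin{multline}
\tau=1+2.8988v^2-12.566v^3+4.6246v^4-34.857v^5\\
+(63.359-16.305L)v^6-56.545v^7 .
\end{multline}
Let $D=v\,\partial_v$. Changes of the chirp mass, of $\eta$ at fixed chirp mass, and of
the symmetric spin $\chi_s$ produce deviations proportional to $g_1=\tau-D\tau/5$,
$g_2=\eta\,\partial_\eta\tau-D\tau/5$ and $g_3=\partial_{\chi_s}\tau$, respectively:
\begin{align}
g_1={}&1+1.7393v^2-5.0265v^3+0.9249v^4\nonumber\\
&-(15.933-3.261L)v^6+22.618v^7,\nonumber\\
g_2={}&-0.4720v^2+7.5398v^3-1.8176v^4+36.133v^5\nonumber\\
&-(37.981-19.566L)v^6+71.255v^7,\nonumber\\
g_3={}&7.8333v^3+55.338v^5-98.437v^6+240.18v^7 .
\label{eq:tangent}
\end{align}

Put $h=\ln q$, $\Lambda=v_C/v_L=7.5$ and $\lambda=k-5$. Collect the weights in
$a(y)=c_1+c_2y$ and $b(y)=c_3+c_4y+c_5y^2+c_6y^3$. The deviation $x=v^k$ gives
$\delta\Phi=15v^\lambda/[4\lambda(\lambda-3)]$, and the average of $v^\lambda$ over
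window $i$ is $v_i^\lambda(q^\lambda-1)/(\lambda h)$. Hence $R(k)=PC$, with
\begin{equation}
P=\frac{15\,v_C^\lambda\,(q^\lambda-1)}{4h\lambda^2(\lambda-3)},\qquad
C=b(q^\lambda)+\Lambda^{-\lambda}a(q^\lambda).
\label{eq:response}
\end{equation}
Also $R_{kj}=(-\partial_k)^jR(k)$. The five conditions on the weights are $C=0$ at
$\lambda=0$ and $3$, and $S[g_1]=S[g_2]=S[g_3]=0$. They are linear, and with $c_6=1$
their solution is
\begin{gather}
a(q^{-5})=7.7821\times10^{-6},\qquad a(q^{-3})=1.14497\times10^{-4},\nonumber\\
\begin{split}
b(y)={}&(y-1)(y-q^3)(y-0.85407)\\
&+(6.543\,y-9.967)\times10^{-4}.
\end{split}
\end{gather}
This is Eq.~(\ref{eq:weights}), in a form that limits the loss of digits.
Table~\ref{tab:response} gives the responses. At $k=6$ we have
$\partial_k\ln|P|=-2.1433$ and $\partial_k\ln|C|=1.1681$, so $R_{61}=0.005881$. As a
check, inserting these values in Eq.~(\ref{eq:tangent}) cancels each $S[g_i]$ to the
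rounding error, against individual terms of order $0.5$.

\begin{table}[t]
\caption{The factors in Eq.~(\ref{eq:response}). At $k=5$ and $8$ the entries are the
residue of $P$ and the derivative $dC/d\lambda$.}
\label{tab:response}
\begin{ruledtabular}
\begin{tabular}{rccc}
$k$ & $P$ & $C$ & $R(k)$\\
\hline
0  & $357.0$               & $2.95\times10^{-4}$ & $0.1053$\\
2  & $29.179$              & $-0.010381$         & $-0.3029$\\
3  & $10.097$              & $-0.008631$         & $-0.08715$\\
4  & $4.8608$              & $0.002806$          & $0.01364$\\
5  & $-1.25$               & $-0.011129$         & $0.013911$\\
6  & $-0.36222$            & $-0.016648$         & $0.006030$\\
7  & $-0.070090$           & $-0.030090$         & $0.002109$\\
8  & $9.056\times10^{-3}$  & $0.07396$           & $6.70\times10^{-4}$\\
9  & $1.3186\times10^{-3}$ & $0.15307$           & $2.02\times10^{-4}$\\
10 & $1.0255\times10^{-4}$ & $0.5744$            & $5.89\times10^{-5}$
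\end{tabular}
\end{ruledtabular}
\end{table}

For slightly unequal masses, the antisymmetric spin adds
$\delta\chi_a(9.417v^3+73.59v^5-118.86v^6+357.3v^7)$ to $\tau$~\cite{Khan}. The same
table gives its contribution to $S$ as $0.24\,\delta\chi_a$.

\paragraph*{Proof of Results 2 and 3:}
Let $F=x/v^5$, which we may take to be nonnegative and nondecreasing. Define
$W(v)=\frac54\int_v^{q^4v_C}G\,d\ln v'$, so that $W(v_L)=R(5)$. Integrating
Eq.~(\ref{eq:kernel}) by parts gives
\begin{equation}
S[x]=W(v_L)F(v_L)+\int_{v_L}^{q^4v_C}W\,dF .
\label{eq:parts}
\end{equation}
We show that $W\ge0$ throughout, and that $W\ge0.0130$ up to $v_*=q^3v_C\simeq0.274$.

Consider first $v\le qv_C$. The second form in Eq.~(\ref{eq:G}) gives
$G=c_1A_1+c_2A_2+c_3A_3$, where $A_i$ is the average of $(1-f'/f)_+$ over window $i$.
We have $1\ge A_1\ge A_2\ge A_3\ge0$, and both $c_1$ and $c_3$ are negative. Thus
$G\le(c_1+c_2)A_2$. Since $A_2=0$ below $qv_L$ and $c_1+c_2<3.43\times10^{-4}$,
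\begin{equation}
W(v)\ge R(5)-\tfrac54(c_1+c_2)\ln\Lambda>0.0130 .
\end{equation}

Now consider $v\ge qv_C$. The weights change sign five times, so $G$ changes sign at
most three times. It is negative in the first window, because $c_1<0$. It is positive
at $v_C$, where $G\simeq3.4\times10^{-4}$. It is negative at $qv_C$, where
$c_3A_3\simeq-0.24$. By the first form in Eq.~(\ref{eq:G}), it is positive in the last
window. So $G$ changes sign exactly once above $qv_C$, and there $W$ first rises and
then falls to zero. In particular $W\ge0$, and its minimum on $[qv_C,v_*]$ is at an
endpoint. Only the last window contributes at $v_*$, where
\begin{equation}
W(v_*)=\frac54\left[\frac{q^3-1}{9h}-\frac13-\frac h2\right]=0.0136 .
\end{equation}

Equation~(\ref{eq:parts}) now gives $S[x]\ge0.0130\,F(v_*)$. Because $F(v)\le F(v_*)$
for $v\le v_*$, this proves Result 2.

For Result 3, take $x=v^kL^j$ with $k\ge5$ and $j\le k-5$. In the windows $L>1.15$, so
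$d\ln F/d\ln v=k-5-j/L\ge0$. Only values of $F$ between $v_L$ and $q^4v_C$ enter
Eq.~(\ref{eq:parts}), so $R_{kj}\ge0.0130\,F(v_*)>0$. The signs at $k=0,2,3,4$ are in
Table~\ref{tab:response}. Under the stated condition all terms of
$S[x]=\sum R_{kj}x_{kj}$ have the same sign, which proves Eq.~(\ref{eq:sum}). By
Eq.~(\ref{eq:map}), the bound on $\delta\hat\phi_6$ is the larger of
$20\sigma_S/(|\phi_6|R_{60})$ and $10\sigma_S/(|\phi_6|R_{61})$.

\paragraph*{Noise in the windows:}
Each window has width $3h=0.419$ in $\ln f$. By Eq.~(\ref{eq:stat}), its phase variance
is at most $1/(3h\,w_{\min})$, where $w_{\min}$ is the least value of $w$ in the window.
With the leading-order amplitude and optimal orientation, our binary has
$|\tilde h|^2=1.78\times10^{-41}f^{-7/3}$, with $f$ in Hz.

For CE we use the fit in Eq.~(3.7) of Ref.~\cite{Kastha}. It makes $1/w$ convex in
$\ln f$, so $w$ is smallest at an end of the band. The two values are $5.1\times10^6$
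at 9.4\,Hz and $8.0\times10^6$ at 50\,Hz. Each CE variance is therefore below
$5\times10^{-7}$, half of what we assumed.

For LISA we use the sky-averaged curve of Ref.~\cite{Robson}, which in our windows is
$S_h\simeq1.2\times10^{-40}[1+0.6(f/19.1\,\mathrm{mHz})^2]\,\mathrm{Hz}^{-1}$. Following
Ref.~\cite{Gupta}, we multiply $|\tilde h|^2$ by $4/5$ for inclination. Then $w>4$ in
both windows, and each variance is below $0.6$. With the assumed errors,
$\sigma_S^2=(27.58+0.55)\times10^{-6}$, where the two terms come from CE and LISA.

\begin{thebibliography}{99}
\bibitem{Bliving} L.~Blanchet, Living Rev. Relativ. \textbf{17}, 2 (2014).
\bibitem{AIQS} K.~G.~Arun, B.~R.~Iyer, M.~S.~S.~Qusailah, and B.~S.~Sathyaprakash,
Class. Quantum Grav. \textbf{23}, L37 (2006).
\bibitem{YP} N.~Yunes and F.~Pretorius, Phys. Rev. D \textbf{80}, 122003 (2009).
\bibitem{Li} T.~G.~F.~Li \emph{et al.}, Phys. Rev. D \textbf{85}, 082003 (2012).
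\bibitem{TOG} B.~P.~Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 221101 (2016).
\bibitem{Gupta} A.~Gupta, S.~Datta, S.~Kastha, S.~Borhanian, K.~G.~Arun, and
B.~S.~Sathyaprakash, Phys. Rev. Lett. \textbf{125}, 201101 (2020), arXiv:2005.09607.
\bibitem{Datta} S.~Datta, A.~Gupta, S.~Kastha, K.~G.~Arun, and B.~S.~Sathyaprakash,
Phys. Rev. D \textbf{103}, 024036 (2021).
\bibitem{Saleem} M.~Saleem, S.~Datta, K.~G.~Arun, and B.~S.~Sathyaprakash,
Phys. Rev. D \textbf{105}, 084062 (2022).
\bibitem{DattaPCA} S.~Datta, M.~Saleem, K.~G.~Arun, and B.~S.~Sathyaprakash,
Phys. Rev. D \textbf{109}, 044036 (2024).
\bibitem{LVK} A.~G.~Abac \emph{et al.}, arXiv:2603.19020.
\bibitem{Kumar} S.~Kumar, P.~Mahapatra, I.~M.~Gupta, M.~Saleem, B.~S.~Sathyaprakash,
and K.~G.~Arun, arXiv:2611.20738.
\bibitem{Seymour} B.~C.~Seymour, J.~Golomb, and Y.~Chen, arXiv:2602.17524.
\bibitem{Liang} X.-M.~Liang, Y.-Z.~Wang, T.~Zhu, W.~Zhao, and X.~Zhang,
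arXiv:2606.12931.
\bibitem{PY} S.~Perkins and N.~Yunes, Phys. Rev. D \textbf{105}, 124047 (2022),
arXiv:2201.02542.
\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}
(Springer, 1976), Part V, Chap.~1.
\bibitem{KN} S.~Karlin and A.~Novikoff, Pacific J. Math. \textbf{13}, 1251 (1963).
\bibitem{CF} C.~Cutler and \'E.~E.~Flanagan, Phys. Rev. D \textbf{49}, 2658 (1994).
\bibitem{Smith} P.~W.~Smith, Proc. Amer. Math. Soc. \textbf{70}, 26 (1978).
\bibitem{Khan} S.~Khan \emph{et al.}, Phys. Rev. D \textbf{93}, 044007 (2016).
\bibitem{Kastha} S.~Kastha, A.~Gupta, K.~G.~Arun, B.~S.~Sathyaprakash, and
C.~Van Den Broeck, Phys. Rev. D \textbf{98}, 124033 (2018), arXiv:1809.10465.
\bibitem{Robson} T.~Robson, N.~J.~Cornish, and C.~Liu,
Class. Quantum Grav. \textbf{36}, 105011 (2019).
\end{thebibliography}

\end{document}
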